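\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\MH}{^{MH}}
\newcommand{\FB}{^{FB}}
\newcommand{\cb}{\overline{c}}
\newcommand{\pb}{\overline{\pi}}

\title{When Is a Single Contract Optimal under\\ Flexible Moral Hazard and Adverse Selection?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal contracts with a privately informed agent who is protected by limited liability and can choose any output distribution at a moment-based cost. \citet{liu} characterizes when a single full-range contract is optimal for two ordered types and a convex effort function. We remove these restrictions. For two types, we solve the problem with arbitrary costs and an arbitrary effort function. For any set of types with single-peaked profits, ordered or not, we give a necessary and sufficient condition for every menu to be dominated, type by type, by a single full-range contract. For ordered types with regular costs and a convex effort function, we give a necessary and sufficient condition for optimality under any given prior, discrete or not. With a given prior, many types and a non-convex effort function, we show that deciding optimality is NP-hard.
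\end{abstract}

\section{Introduction}
This paper asks when a principal (she) can do without screening. She hires a risk-neutral agent (he) who is protected by limited liability, knows his own costs, and may secretly choose any output distribution. We use the model of \citet{liu}, in which the cost of a distribution depends on the mean of an \emph{effort function}. The simplest policy is a \emph{single full-range contract}. It pays every type the same amount, called the \emph{power}, per unit of effort embodied in the realized output.

Liu answers the question for two types with ordered marginal costs, single-peaked profits and a convex effort function. A single full-range contract is then optimal exactly when, with observable types, the less efficient type would receive a weakly lower power (Theorem 3 there). With a general effort function this condition remains sufficient (Theorem 4 and Corollary 3 there). Its necessity is left open, and the extensions to more types do not provide a criterion. We treat general effort functions and general type spaces.

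We begin with two types and assume neither an order on costs nor single-peakedness. Theorem \ref{th:two} reduces the principal's problem to the choice of two powers and one cap on rewarded output. A cap lets her offer one type a higher power without attracting the other. It also rules out lotteries that may be productive when the effort function is not convex. A single contract is optimal if and only if this loss of output always outweighs the gain from separating the powers.

Next we allow an arbitrary set of types. Under Liu's single-peakedness assumption, a pairwise comparison of gain and loss is necessary and sufficient for every menu to be dominated, type by type, by a single full-range contract (Theorem \ref{th:all}). When profits are concave, it is also necessary and sufficient for such a contract to be optimal under every prior. It follows that Liu's condition fails to be necessary for \emph{every} non-convex effort function (Proposition \ref{pr:nonconvex}).

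We then fix the prior. For ordered types with regular costs and a convex effort function, Theorem \ref{th:prior} gives an exact criterion that covers finite, continuous and mixed distributions. The criterion contains a density term with no counterpart in the two-type model. Because of this term, pooling can be optimal on a continuum even though it is not optimal for any two of the types.

The remaining case combines a given prior, many types and a non-convex effort function. Theorem \ref{th:hard} shows that it has no efficiently checkable criterion unless $\mathrm{P}=\mathrm{NP}$, even with linear-quadratic costs.

\medskip\noindent\textbf{Related Literature}: The flexible framework and its first-order condition come from \citet{grs}. From \citet{liu} we take the model, the description of contracts by power and range, the concavification of the agent's problem (see also \citealp{bgs}), and the idea of screening through truncated ranges. We know of no later improvement of Liu's criterion. \citet{cp25}, as described by Liu, also combine flexible actions with private information, by a method that does not accommodate the limited liability constraint imposed here.

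In the classical framework, \citet{gm} show that a single contract is optimal under limited liability and a separability condition, and \citet{cm} obtain pooling results with risk aversion. \citet{mpt} study procurement with moral hazard, adverse selection and limited liability. The cumulative condition in Theorem \ref{th:prior} is in the tradition of ironing \citep{mr}, and its proof is a Lagrangian verification in the spirit of \citet{ab}. Optimal menus are known to be hard to compute when outcome distributions are given by arbitrary finite tables \citep{gsw}, even with one-dimensional types \citep{cclxz}. Those results do not cover moment-based costs with unrestricted choice of distribution, and our reduction is different.

\medskip
Section \ref{s:model} presents the model and Section \ref{s:two} solves it for two types. Section \ref{s:all} treats arbitrary type spaces. Sections \ref{s:convex} and \ref{s:hard} fix the prior and consider convex and non-convex effort functions in turn. Section \ref{s:con} concludes. All proofs are in the Appendix.

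\section{Model}\label{s:model}
Output lies in an interval $[\underline x,\overline x]$. The effort function $c$ is continuous and strictly increasing, with $c(\underline x)=0$ and $c(\overline x)=\cb$. We label an output $x$ by $e=c(x)\in[0,\cb]$, so output $e$ is worth $\theta(e)$ to the principal, where $\theta:=c^{-1}$.

The agent privately knows his type $t\in T$. A distribution $\mu$ on $[0,\cb]$ with mean $\alpha$, called its \emph{aggregate effort}, costs him $K_t(\alpha)$. Each $K_t$ is continuously differentiable, strictly increasing and strictly convex, with $K_t(0)=0$. We write $k_t:=K_t'$. Types are \emph{ordered} if $T\subseteq\mathbb R$ and $k_i>k_j$ on $(0,\cb]$ whenever $i<j$. We assume this only where stated.

A contract is a bounded Borel function $s:[0,\cb]\to\mathbb R_+$. A menu assigns to each type a contract $s_t$ and a distribution $\mu_t$ with mean $\alpha_t$. It is \emph{feasible} if
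\[
U_t:=\int s_t\,d\mu_t-K_t(\alpha_t)\ \ge\ \int s_{t'}\,d\mu-K_t\Big(\int e\,d\mu\Big)\qquad\text{for all }t,t',\mu .
\]
The profit from type $t$ is $v_t:=\int(\theta-s_t)\,d\mu_t$. Given a prior $F$, the principal maximizes $\int v_t\,dF$. Costs and menus are taken to be measurable in $t$ whenever we integrate.

\subsection{Baseline Problem}
For $0\le\alpha\le r\le\cb$, let $\Theta_r(\alpha)$ be the maximum of $\int\theta\,d\mu$ over distributions on $[0,r]$ with mean $\alpha$. Then $\Theta:=\Theta_{\cb}$ is the concavification of $\theta$. The output lost by imposing the cap $r$ is
\[
L(\alpha,r):=\Theta(\alpha)-\Theta_r(\alpha)\ge0 .
\]
Call $z$ a \emph{contact point} if $\theta(z)=\Theta(z)$. The contact points form a closed set containing $0$ and $\cb$, and $\Theta$ is affine on each gap of this set. If $c$ is convex, then $L\equiv0$.

The \emph{full-range contract} with power $\kappa\ge0$ is $s(e)=\kappa e$. Type $t$ responds with the aggregate effort $a_t(\kappa)$ that maximizes $\kappa\alpha-K_t(\alpha)$, and obtains the maximum $V_t(\kappa)$. He is indifferent among distributions with this mean. Writing $S_t:=\Theta-K_t$, the principal can therefore earn
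\[
\pi_t(\kappa):=\Theta(a_t(\kappa))-\kappa a_t(\kappa)=S_t(a_t(\kappa))-V_t(\kappa).
\]
The function $V_t$ is convex, zero on $[0,k_t(0)]$ and strictly increasing thereafter. We say that \emph{a single full-range contract is optimal} if no feasible menu earns more than\footnote{Liu's definition also asks that each type's marginal cost equal $\kappa$. This is automatic when efforts are interior.}
\[
\Pi^*:=\max_{\kappa\ge0}\int\pi_t(\kappa)\,dF .
\]

The \emph{capped contract} $(\kappa,r)$ is $s(e)=\kappa\min\{e,r\}$. By Jensen's inequality it gives type $t$ the payoff $V_t(\kappa,r):=\max_{\alpha\le r}[\kappa\alpha-K_t(\alpha)]$. If $a_t(\kappa)\le r$, then $V_t(\kappa,r)=V_t(\kappa)$, and the principal can earn
\[
\pi_t(\kappa,r):=\pi_t(\kappa)-L(a_t(\kappa),r).
\]

Let $\alpha_t\FB$ maximize $S_t$, let $\kappa_t\FB:=k_t(\alpha_t\FB)$, and let $\ell_t$ be the largest contact point not above $\alpha_t\FB$. We also use the profit obtained when effort beyond the first best is withheld:
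\[
\pb_t(\kappa):=S_t\big(\min\{a_t(\kappa),\alpha_t\FB\}\big)-V_t(\kappa).
\]
We have $\pb_t\ge\pi_t$, with equality on $[0,\kappa_t\FB]$, and $\pb_t$ is strictly decreasing on $[\kappa_t\FB,\infty)$.

\begin{lemma}\label{lm:base}\leavevmode
\begin{enumerate}
\item[(a)] $L(\alpha,r)$ is nondecreasing in $\alpha$, and is zero if $[\alpha,r]$ contains a contact point.
\item[(b)] If $k_t$ is convex, then $\pb_t$ is concave on $[k_t(0),\infty)$.
\item[(c)] If $\kappa>\kappa_j\FB$ and $a_i(\kappa)>\ell_j$, then $\kappa':=\max\{\kappa_j\FB,k_i(\ell_j)\}$ satisfies $\kappa'<\kappa$ and $\pi_i(\kappa')\ge\pi_i(\kappa)$.
\end{enumerate}
\end{lemma}

\subsection{Feasible Menus}
Given a feasible menu, define
\[
\kappa_t:=k_t(\alpha_t),\quad r_t:=\max\operatorname{supp}\mu_t,\quad m_t:=U_t-V_t(\kappa_t),\quad q_t:=\max\{q:V_t(q)\le U_t\}.
\]
Thus $q_t$ is the power of the full-range contract that type $t$ regards as equivalent to his own.

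\begin{lemma}\label{lm:menu}
Every feasible menu has the following properties, for all types $i,j$.
\begin{enumerate}
\item[(a)] $m_i\ge0$, and hence $\kappa_i\le q_i$.
\item[(b)] $U_j\ge V_j(\kappa_i,r_i)$. If $k_j\le k_i$, then $U_j\ge m_i+V_j(\kappa_i,r_i)$.
\item[(c)] $v_i\le\pi_i(\kappa_i,r_i)$ and $v_i\le\pb_i(q_i)$.
\item[(d)] If types are ordered, $q_t$ is nonincreasing in $t$.
\end{enumerate}
\end{lemma}

\section{Optimal Menus with Two Types}\label{s:two}
The following objects describe a menu in which type $i$ takes a capped contract and type $j$ is kept away from it.

\begin{definition}
A triple $(\kappa,r,q)$ is \emph{admissible} for the pair $(i,j)$ if
\[
0\le q\le\kappa,\qquad a_i(\kappa)\le r\le\cb,\qquad V_j(\kappa,r)\le V_j(q).
\]
\end{definition}

\begin{theorem}\label{th:two}
Suppose there are two types, with probabilities $p_0,p_1>0$.
\begin{enumerate}
\item[(a)] For every feasible menu there are a labeling $(i,j)$ of the types and an admissible triple with $v_i\le\pi_i(\kappa,r)$ and $v_j\le\pb_j(q)$.
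\item[(b)] For every admissible triple there is a feasible menu with $v_i\ge\pi_i(\kappa,r)$ and $v_j\ge\pb_j(q)$. In this menu type $i$ has a capped contract, type $j$ has a concave piecewise affine contract with at most one kink, and $\int\theta\,d\mu_j=\Theta(\alpha_j)$.
\end{enumerate}
The optimal profit is therefore the maximum of $p_i\pi_i(\kappa,r)+p_j\pb_j(q)$ over labelings and admissible triples. A single full-range contract is optimal if and only if all of them satisfy
\begin{equation}\label{eq:two}
p_i\pi_i(\kappa)+p_j\pb_j(q)-\Pi^*\ \le\ p_i\,L(a_i(\kappa),r).
\end{equation}
\end{theorem}

Since $L$ is nonincreasing in $r$, it is enough to check the largest admissible cap, so \eqref{eq:two} is a condition on two powers. Its left side depends on the effort function only through $\Theta$. Non-convexity enters through the right side alone.

Liu shows that implementing a given pair of distributions can require constant payments to both types and truncations at both ends. Theorem \ref{th:two} shows that an optimal menu needs less. At most one type suffers a loss of output from truncation. That truncation is from above, and that type receives no constant payment.

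\section{Optimality of Single Full-range Contracts}\label{s:all}
Now let $T$ be an arbitrary set. We keep Liu's single-peakedness assumption, which holds whenever $k_t$ is convex.

\begin{assumption}\label{as:peak}
For each $t$, the function $\Theta(\alpha)-\alpha k_t(\alpha)$ is strictly single-peaked on $[0,\cb]$.
\end{assumption}

Denote the peak by $\alpha_t\MH$. The optimal power when $t$ is observable is $\kappa_t\MH:=k_t(\alpha_t\MH)$. The function in Assumption \ref{as:peak} equals $S_t(\alpha)-V_t(k_t(\alpha))$, so $\kappa_t\MH\le\kappa_t\FB$. Hence both $\pi_t$ and $\pb_t$ are constant on $[0,k_t(0)]$, strictly increasing on $[k_t(0),\kappa_t\MH]$, and strictly decreasing thereafter. Let $J$ be the smallest closed interval containing every $\kappa_t\MH$.

\begin{theorem}\label{th:all}
Under Assumption \ref{as:peak}, for any effort function and any set of types, the following are equivalent.
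\begin{enumerate}
\item[(C)] For all $i,j\in T$ and every triple admissible for $(i,j)$ with $\kappa_j\MH\le q<\kappa\le\kappa_i\MH$,
\[
\pi_i(\kappa)-\pi_i(q)\le L(a_i(\kappa),r).
\]
\item[(D)] For every feasible menu there is a power $y$ such that $\pi_t(y)\ge v_t$ for all $t\in T$.
\end{enumerate}
They imply that a single full-range contract is optimal under every prior. Conversely, if each $\pb_t$ is concave on $J$ and a single full-range contract is optimal under every two-point prior, then (C) holds.
\end{theorem}

By Lemma \ref{lm:base}(b), the concavity required for the converse holds if each $k_t$ is convex and $k_t(0)\le\min J$.

The reason a pairwise test suffices is that the powers which do at least as well as a given menu against a given type form an interval. Condition (C) forces any two of these intervals to meet. They then have a common point, however many types there are.

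\begin{corollary}\label{co:convex}
Under Assumption \ref{as:peak}, (C) holds if
\begin{equation}\label{eq:supply}
a_i(\kappa)\ge a_j(\kappa)\quad\text{whenever}\quad\kappa_j\MH<\kappa\le\kappa_i\MH\ \text{ and }\ a_i(\kappa)>0 .
\end{equation}
If $c$ is convex, \eqref{eq:supply} is also necessary for (C). With ordered types, \eqref{eq:supply} holds if $\kappa_t\MH$ is nondecreasing in $t$, and only then if every $\alpha_t\MH$ is interior.
\end{corollary}

For two ordered types, the last condition is Liu's inequality $\kappa_0\MH\le\kappa_1\MH$. The next result shows that convex effort functions are the only ones for which that inequality is always necessary.

\begin{proposition}\label{pr:nonconvex}
For every non-convex $c$ there are two ordered types with linear-quadratic costs such that $\kappa_0\MH>\kappa_1\MH$ and a single full-range contract is optimal under every prior.
\end{proposition}

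\section{Convex Effort Functions}\label{s:convex}
With more than two types, pooling may be optimal under some priors and not others. In this section we fix the prior and impose two regularity assumptions.

\begin{assumption}\label{as:reg}
Types are ordered, $\Theta$ is differentiable on $(0,\cb)$, and each $k_t$ is convex and continuously differentiable, with $J\subset(k_t(0),k_t(\cb))$.
\end{assumption}

\begin{assumption}\label{as:types}
Either $T$ is finite, or $T=[\underline t,\overline t]$ and the following holds: $K_t(\alpha)$ is twice continuously differentiable in $(\alpha,t)$, and $G_t(\alpha):=-\partial K_t(\alpha)/\partial t$ is convex in $\alpha$ with $G_t'(\alpha)>0$ for $\alpha>0$.
\end{assumption}

The prior $F$ is unrestricted. Let $\kappa^*$ be a power that attains $\Pi^*$; it lies in $J$. Put
\[
a_t^*:=a_t(\kappa^*),\qquad \sigma_t:=\Theta'(a_t^*)-\kappa^*,\qquad H(t):=\int_{\{\tau\le t\}}\pi_\tau'(\kappa^*)\,dF(\tau).
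\]
When $T$ is an interval, let $f$ be the density of the absolutely continuous part of $F$, and put $\omega_t:=a_t^*\sigma_t/G_t'(a_t^*)$. Consider the condition
\begin{equation}\label{eq:H}
\begin{cases}
H(t)\le0\ \text{ for all }t, & \text{if $T$ is finite},\\
H(t)\le f(t)\,\omega_t\ \text{ for Lebesgue-almost all }t, & \text{if $T$ is an interval}.
\end{cases}
\end{equation}

\begin{theorem}\label{th:prior}
Under Assumptions \ref{as:reg} and \ref{as:types}, condition \eqref{eq:H} is sufficient for a single full-range contract to be optimal, whatever the effort function. If $c$ is convex, it is also necessary.
\end{theorem}

The term $H(t)$ is the marginal profit from raising the power of all types up to $t$. With two types, $H\le0$ is again $\kappa_0\MH\le\kappa_1\MH$. With finitely many types, a small increase can be confined to the lower types at no cost, by placing a cap between two neighbors. With a density, some types just above the cap reduce their effort to qualify for the higher power. The term $f(t)\omega_t$ is the resulting loss.

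\begin{example}
Let $\theta(e)=e-e^2/8$ on $[0,2]$ and $K_t(\alpha)=\alpha^2/(2t)$ for $t\in[1,2]$. Then $\pi_t'(\kappa)=t\,[1-(2+t/4)\kappa]$ on $J$, and $\kappa_t\MH=4/(8+t)$ is strictly decreasing. For any prior with finite support and at least two atoms, $H$ is positive just above the lowest atom, so screening is strictly better than pooling.

Now take the uniform prior. Since $\kappa^*=4/(8+\hat t)\le1/2$ for some $\hat t\in[1,2]$, we have $|\pi_t'(\kappa^*)|=t\kappa^*|t-\hat t|/4\le1/4$, and so $H\le1/4$. Also $f(t)\omega_t=t^2(1-\kappa^*-\kappa^*t/4)\ge1/4$. A single full-range contract is therefore optimal, although Liu's inequality fails for every pair of types. \hfill$\lhd$
\end{example}

\section{Non-convex Effort Functions with Many Types}\label{s:hard}
It is natural to look for one criterion that extends both Theorem \ref{th:two} and Theorem \ref{th:prior}. The next result rules out any that can be checked in polynomial time, unless $\mathrm P=\mathrm{NP}$.

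\begin{theorem}\label{th:hard}
Consider instances given by finitely many linear-quadratic cost functions, a prior, and a differentiable piecewise quadratic $\theta$, all with rational data. It is NP-hard to decide whether some feasible menu earns more than $\Pi^*$. This remains true when Assumptions \ref{as:peak}--\ref{as:types} hold and $\Theta$ is linear.
\end{theorem}

Under the same assumptions and a convex effort function, the question is settled by the partial sums in \eqref{eq:H}. The difficulty thus comes from non-convexity alone. In the construction, a type who gives up the productive lottery has at most two useful output levels. Screening pays only if the information rents created by these choices add up to a prescribed total.

\section{Conclusion}\label{s:con}
We have given exact conditions for a single full-range contract to be optimal in three settings: two types with any effort function; any types and any effort function, uniformly over priors; and ordered types with a convex effort function under any given prior. In the setting that combines a given prior, many types and a general effort function, the question is NP-hard.

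Some limits remain. As in \citet{liu}, menus are deterministic. The converse in Theorem \ref{th:all} uses concave profits, and Theorem \ref{th:prior} uses ordered, regular costs. Theorem \ref{th:hard} concerns exact optimality and does not exclude good approximations.

\appendix
\section*{Appendix}
\section{Proofs in Section \ref{s:model}}
\textbf{Proof of Lemma \ref{lm:base}:} (a) The value $\Theta(\alpha)$ is attained by a distribution on the nearest contact points weakly below and above $\alpha$. This gives the second claim. For the first, which is essentially Lemma 7 of \citet{liu}, let $z$ be the largest contact point in $[0,r]$. Then $L(\cdot,r)$ vanishes on $[0,z]$. On $[z,r]$ the function $\Theta$ is affine, so $L(\cdot,r)$ is convex, nonnegative and zero at $z$. Hence it is nondecreasing.

(b) On $[k_t(0),\infty)$ the function $a_t$ is concave. The map $\alpha\mapsto S_t(\min\{\alpha,\alpha_t\FB\})$ is concave and nondecreasing, and $V_t$ is convex.

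(c) From $a_i(\kappa)>\ell_j$ we get $k_i(\ell_j)<\kappa$. Hence $\kappa'<\kappa$ and $\ell_j\le a_i(\kappa')\le a_i(\kappa)$. We also get $\ell_j<\cb$, so $\alpha_j\FB<\cb$ and the right derivative of $\Theta$ at $\alpha_j\FB$ is at most $\kappa_j\FB$. The right derivative at $\ell_j$ is the same, because either $\ell_j=\alpha_j\FB$ or $\Theta$ is affine from $\ell_j$ to a point beyond $\alpha_j\FB$. So $\Theta(\alpha)-\kappa'\alpha$ is nonincreasing on $[\ell_j,\cb]$, and
\[
\pi_i(\kappa)\le\Theta(a_i(\kappa))-\kappa'a_i(\kappa)\le\pi_i(\kappa').\tag*{$\square$}
\]

\noindent\textbf{Proof of Lemma \ref{lm:menu}:} (a) By the definition of $m_i$, we have $\int s_i\,d\mu_i=m_i+\kappa_i\alpha_i$. Moving a little mass from $\mu_i$ to a point $e$ cannot benefit type $i$. This gives the first-order condition of \citet{grs}: $s_i(e)\le m_i+\kappa_ie$ for all $e$, and therefore equality holds $\mu_i$-almost everywhere. Taking $e=0$ gives $m_i\ge0$.

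(b) Under $s_i$, any aggregate effort $\alpha\in(\alpha_i,r_i)$ can earn $m_i+\kappa_i\alpha$, by mixing $\mu_i$ with a point near $r_i$ where equality holds. Any $\alpha<\alpha_i$ can earn at least $\kappa_i\alpha$, by mixing $\mu_i$ with the point $0$. The first claim follows by continuity. If $k_j\le k_i$, the maximizer in $V_j(\kappa_i,r_i)$ is at least $\alpha_i$, which gives the second.

(c) We have $v_i\le\Theta_{r_i}(\alpha_i)-\kappa_i\alpha_i-m_i\le\pi_i(\kappa_i,r_i)$. Also $v_i\le S_i(\alpha_i)-V_i(q_i)$ and $\alpha_i=a_i(\kappa_i)\le a_i(q_i)$, so $v_i\le\pb_i(q_i)$.

(d) Let $i<j$ and $\beta:=a_i(q_j)$. We show that $U_i\ge V_i(q_j)$. Type $j$ is paid $V_j(q_j)+K_j(\alpha_j)\ge q_j\alpha_j$. If $\beta\le\alpha_j$, type $i$ can take $s_j$, mix $\mu_j$ with the point $0$, and obtain at least $q_j\beta-K_i(\beta)=V_i(q_j)$. If $\beta>\alpha_j$, he can imitate $j$ exactly and obtain
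\[
V_j(q_j)-(K_i-K_j)(\alpha_j)\ \ge\ q_j\beta-K_j(\beta)-(K_i-K_j)(\beta)=V_i(q_j).\tag*{$\square$}
\]

\section{Proofs in Section \ref{s:two}}
\textbf{Proof of Theorem \ref{th:two}:} (a) Label the types so that $q_i\ge q_j$. If $\kappa_i\ge q_j$, then $(\kappa_i,r_i,q_j)$ is admissible and has the required property, by Lemma \ref{lm:menu}(b) and (c).

Otherwise put $y:=q_j$. Then $\alpha_i\le a_i(y)$ and $U_i\ge V_i(y)$, so $v_t\le\pb_t(y)$ for both types. Relabel the types so that $\kappa_i\FB\ge\kappa_j\FB$, and let $q:=\min\{y,\kappa_i\FB\}$. Both $\pb_t$ decrease beyond $\kappa_i\FB$, and $\pb_i(q)=\pi_i(q)$. So the triple $(q,\cb,q)$ has the required property.

(b) Write $\xi:=\kappa_j\FB$ and $\ell:=\ell_j$. In Cases 1 and 2, type $i$ receives the capped contract $(\kappa,r)$ and a distribution attaining $\Theta_r(a_i(\kappa))$. The other contract will satisfy $s_j(e)\le\kappa e$, so type $i$ has no profitable deviation.

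\smallskip\noindent\textbf{Case 1:} $q\le\xi$. Give type $j$ the contract $qe$ and a distribution attaining $\Theta(a_j(q))$. Admissibility is his incentive constraint, and $v_j=\pi_j(q)=\pb_j(q)$.

\smallskip\noindent\textbf{Case 2:} $q>\xi$ and $r\le\ell$. Let $m:=\max\{0,V_j(\kappa,r)-V_j(\xi)\}$ and $s_j(e):=\min\{\kappa e,\,m+\xi e\}$. Since $V_j(\kappa,r)\le(\kappa-\xi)\ell+V_j(\xi)$, we have $m\le(\kappa-\xi)\ell$. Thus $s_j(e)=m+\xi e$ on $[\ell,\cb]$.

Recommend a distribution on $[\ell,\cb]$ that attains $\Theta(\alpha_j\FB)$. It gives type $j$ the payoff $m+V_j(\xi)$. This is the most he can obtain from $s_j$, and it is at least $V_j(\kappa,r)$. By admissibility it is at most $V_j(q)$, so $v_j\ge S_j(\alpha_j\FB)-V_j(q)=\pb_j(q)$.

\smallskip\noindent\textbf{Case 3:} $q>\xi$ and $r>\ell$. We replace the triple by an admissible one that falls under Case 1 or 2 and has weakly higher values of $\pi_i(\kappa,r)$ and $\pb_j(q)$. If $a_i(\kappa)\le\ell$, use $(\kappa,\ell,q)$, for which the loss is zero by Lemma \ref{lm:base}(a). Otherwise take $\kappa'$ from Lemma \ref{lm:base}(c). If $\kappa'=\xi$, use $(\xi,\cb,\xi)$. If $\kappa'>\xi$, then $a_i(\kappa')=\ell$, and we use $(\kappa',\ell,\min\{q,\kappa'\})$. This triple is admissible because $V_j(\kappa',\ell)$ is at most both $V_j(\kappa,r)$ and $V_j(\kappa')$, and its loss is zero. In each case $\pb_j$ does not fall, since it is decreasing beyond $\xi$.

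\smallskip
Finally, admissible triples form a closed set. The objective is upper semicontinuous, by weak compactness of the set of distributions, and it tends to $-\infty$ as $\kappa\to\infty$. So the maximum is attained, and \eqref{eq:two} says that it does not exceed $\Pi^*$. \hfill$\square$

\section{Proofs in Section \ref{s:all}}
\textbf{Proof of Theorem \ref{th:all}:} \emph{(C) implies (D).} Fix a feasible menu and let $I_t:=\{y\ge0:\pi_t(y)\ge v_t\}$. By Assumption \ref{as:peak} and Lemma \ref{lm:menu}(c), this is a compact interval containing $\kappa_t$ and $\kappa_t\MH$. Compact intervals that meet pairwise have a common point. So suppose, for a contradiction, that $I_j$ lies strictly to the left of $I_i$. Then $\kappa_j\MH<\kappa_i\MH$. Also $0\notin I_i$, so $\kappa_i\MH>k_i(0)$, and $\kappa_i\MH$ is the unique maximizer of $\pi_i$.

We first claim that $\pb_j=\pi_j$ on $[0,\kappa_i\MH]$. If not, then $\kappa_i\MH>\kappa_j\FB$ and $a_j(\kappa_i\MH)>\alpha_j\FB\ge\ell_j$. Hence $V_j(\kappa_i\MH,\ell_j)<V_j(\kappa_i\MH)$. By Lemma \ref{lm:base}(c) and uniqueness of the maximizer, $a_i(\kappa_i\MH)\le\ell_j$. So for $q$ slightly below $\kappa_i\MH$, the triple $(\kappa_i\MH,\ell_j,q)$ is admissible and has zero loss. This violates (C) and proves the claim.

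Now let $\kappa:=\min\{\kappa_i,\kappa_i\MH\}\in I_i$. By Lemmas \ref{lm:base}(a) and \ref{lm:menu}(c),
\[
\pi_i(\kappa,r_i)\ge\pi_i(\kappa_i,r_i)\ge v_i .
\]
Let $q$ be the point of $[\kappa_j\MH,\kappa]$ nearest to $q_j$. By the claim and the shape of $\pb_j$,
\[
\pi_j(q)=\pb_j(q)\ge\pb_j(q_j)\ge v_j .
\]
So $q\in I_j$. It follows that $q<\kappa$, and hence $q\ge q_j$. By Lemma \ref{lm:menu}(b), $V_j(\kappa,r_i)\le V_j(\kappa_i,r_i)\le U_j\le V_j(q)$, so $(\kappa,r_i,q)$ is admissible. Condition (C) now gives $\pi_i(q)\ge\pi_i(\kappa,r_i)\ge v_i$. Thus $q\in I_i\cap I_j$, a contradiction.

\smallskip\noindent\emph{(D) implies (C).} Suppose a triple violates (C). Give type $i$ the capped contract $(\kappa,r)$ and type $j$ the contract $qe$. Let every other type choose optimally between the two, which he can do because both are continuous. This yields a feasible menu with $v_j=\pi_j(q)$ and $v_i=\pi_i(\kappa,r)>\pi_i(q)$. Since $q\ge\kappa_j\MH$, any $y$ with $\pi_j(y)\ge v_j$ satisfies $y\le q$. But then $\pi_i(y)\le\pi_i(q)<v_i$, so (D) fails.

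\smallskip\noindent\emph{Priors.} Integrating (D) gives optimality under every prior. For the converse, take a triple violating (C). Raising $q$ slightly preserves both admissibility and the violation, so we may assume $q>\kappa_j\MH$. At $q$, the concave function $\pb_i$ has a positive supergradient on $J$, and $\pb_j$ has a negative one. Hence for some $p\in(0,1)$ the point $q$ maximizes $p\pb_i+(1-p)\pb_j$ on $J$. It also does so on $[0,\infty)$, because both functions peak in $J$.

Under the prior that puts weights $p$ and $1-p$ on $i$ and $j$, we therefore have
\[
\Pi^*\le p\,\pi_i(q)+(1-p)\pb_j(q)<p\,\pi_i(\kappa,r)+(1-p)\pb_j(q).
\]
By Theorem \ref{th:two}(b), some feasible menu earns at least the right side, again letting the other types choose between its two contracts. \hfill$\square$

\medskip\noindent\textbf{Proof of Corollary \ref{co:convex}:} Take a triple as in (C). If $a_i(\kappa)=0$, the left side of (C) is zero. Otherwise \eqref{eq:supply} gives $r\ge a_j(\kappa)$, so $V_j(\kappa,r)=V_j(\kappa)>V_j(q)$, contrary to admissibility. Thus \eqref{eq:supply} implies (C).

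Suppose $c$ is convex and \eqref{eq:supply} fails at $\kappa$. Put $r:=a_i(\kappa)$. Then $V_j(\kappa,r)<V_j(\kappa)$, so $(\kappa,r,q)$ is admissible for $q$ slightly below $\kappa$. It violates (C), because $L=0$ and $\pi_i(q)<\pi_i(\kappa)$.

With ordered types, $a_t(\kappa)$ is nondecreasing in $t$, so a nondecreasing $\kappa_t\MH$ gives \eqref{eq:supply}. If instead $i<j$, $\kappa_i\MH>\kappa_j\MH$ and $\alpha_i\MH$ is interior, then \eqref{eq:supply} fails at $\kappa=\kappa_i\MH$. \hfill$\square$

\medskip\noindent\textbf{Proof of Proposition \ref{pr:nonconvex}:} Take a point $z$ that is not a contact point. Near $z$, the function $\Theta$ is affine with some slope $\xi>0$. Let $k_0(\alpha):=\xi/2+\xi\alpha/(4z)$ and $k_1:=k_0-\varepsilon$. For small $\varepsilon>0$,
\[
\alpha_0\MH=z,\qquad\kappa_0\MH=3\xi/4,\qquad\kappa_1\MH=3\xi/4-\varepsilon/2 .
\]
Any triple in (C) has $(i,j)=(0,1)$ and $a_0(\kappa)\le r<a_1(\kappa)$. So $a_0(\kappa)$ and $r$ tend to $z$ as $\varepsilon\to0$, uniformly over such triples. Every distribution on $[0,r]$ with mean $a_0(\kappa)$ then converges to the point mass at $z$. The right side of (C) thus tends to $\Theta(z)-\theta(z)>0$, while the left side tends to $0$. Hence (C) holds for small $\varepsilon$, and Theorem \ref{th:all} applies. \hfill$\square$

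\section{Proofs in Section \ref{s:convex}}
\textbf{Proof of Theorem \ref{th:prior}:} Write $\pi_t':=\pi_t'(\kappa^*)$, $k_t':=k_t'(a_t^*)>0$ and $G_t':=G_t'(a_t^*)$. A dot denotes a derivative in $t$. Then $\pi_t'=\sigma_t/k_t'-a_t^*$. When $T$ is an interval, $\dot a_t^*=G_t'/k_t'>0$. The first-order condition for $\kappa^*$ says that $H(\max T)=0$. We extend $H$ by zero to the left of $T$.

\medskip\noindent\emph{Sufficiency.} Assume \eqref{eq:H} and fix a feasible menu.

\smallskip\noindent\textbf{Step 1:} $\sigma_t\ge0$ for $F$-almost every $t$. The set $B:=\{t:\sigma_t<0\}$ is an upper set on which $\pi_t'<0$. It is not all of $T$, because $H(\max T)=0$. Suppose $F(B)>0$. If $T$ is finite, then $H>0$ at the largest type outside $B$. If $T$ is an interval, then $B=(t_0,\overline t]$, and $H(t)>0\ge f(t)\omega_t$ for all $t$ slightly above $t_0$. Both contradict \eqref{eq:H}.

\smallskip\noindent\textbf{Step 2:} a first bound. If $\sigma_t\ge0$, then $a_t^*\le\alpha_t\FB$. So the concave function $\pb_t\ge\pi_t$ touches $\pi_t$ at $\kappa^*$, and has derivative $\pi_t'$ there. Let $\hat q_t$ be the point of $J$ nearest to $q_t$. By Lemma \ref{lm:menu}(c) and (d), $\hat q_t$ is nonincreasing and
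\begin{equation}\label{eq:b1}
v_t-\pi_t(\kappa^*)\le\pb_t(\hat q_t)-\pb_t(\kappa^*)\le\pi_t'\,(\hat q_t-\kappa^*).
\end{equation}
Let $H^+:=\max\{H,0\}$ and $H^-:=\min\{H,0\}$. The measure $dH^-$ has total mass zero and gives nonpositive mass to every lower set of types. Each set $\{t:\hat q_t>y\}$ is a lower set, so
\begin{equation}\label{eq:i1}
\int(\hat q_t-\kappa^*)\,dH^-=\int_J dH^-\big(\{t:\hat q_t>y\}\big)\,dy\le0 .
\end{equation}
If $T$ is finite, then $dH^-=dH=\pi_t'\,dF$, and \eqref{eq:b1} and \eqref{eq:i1} complete the proof. From now on let $T$ be an interval.

\smallskip\noindent\textbf{Step 3:} a second bound. Define
\[
u_t:=\frac{U_t-V_t(\kappa^*)}{a_t^*},\qquad d_t:=\frac{u_t}{k_t'}-(\alpha_t-a_t^*).
\]
The function $\alpha k_t(\alpha)-K_t(\alpha)$ has the nondecreasing derivative $\alpha k_t'(\alpha)$, so it is convex. By Lemma \ref{lm:menu}(a),
\[
U_t\ge\alpha_tk_t(\alpha_t)-K_t(\alpha_t)\ge V_t(\kappa^*)+a_t^*k_t'(\alpha_t-a_t^*),
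\]
where $k_t'$ is evaluated at $a_t^*$. That is, $d_t\ge0$. Concavity of $S_t$ gives
\begin{equation}\label{eq:b2}
v_t-\pi_t(\kappa^*)\le\sigma_t(\alpha_t-a_t^*)-a_t^*u_t=\pi_t'u_t-\sigma_td_t .
\end{equation}
Each type can imitate any other exactly. By the envelope theorem \citep{ms}, $U_t$ is therefore Lipschitz with $\dot U_t=G_t(\alpha_t)$ almost everywhere. Likewise $V_t(\kappa^*)$ has derivative $G_t(a_t^*)$. Since $G_t$ is convex,
\[
a_t^*\dot u_t+\dot a_t^*u_t=G_t(\alpha_t)-G_t(a_t^*)\ge G_t'\cdot(\alpha_t-a_t^*)=\dot a_t^*u_t-G_t'd_t .
\]
So $-\dot u_t\le G_t'd_t/a_t^*$. Integrating by parts and using \eqref{eq:H},
\begin{equation}\label{eq:i2}
\int u_t\,dH^+=-\int H^+\dot u_t\,dt\le\int_{\{H>0\}}\sigma_td_t\,f(t)\,dt .
\end{equation}

\smallskip\noindent\textbf{Step 4:} combining the bounds. For $\phi\in C^1$, the chain rule for functions of bounded variation \citep[Section 3.10]{afp} states that
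\[
d\phi(H)=\Big[\int_0^1\phi'\big((1-y)H(t-)+yH(t)\big)\,dy\Big]\,dH .
\]
Let $\phi'$ increase to the indicator of $(0,\infty)$. We obtain $dH^+=\chi\,dH$ and $dH^-=(1-\chi)\,dH$, where $0\le\chi\le1$, and $\chi=1$ at all but countably many points of $\{H>0\}$. Weight \eqref{eq:b1} by $1-\chi$ and \eqref{eq:b2} by $\chi$, and integrate:
\[
\int\big(v_t-\pi_t(\kappa^*)\big)\,dF\le\int(\hat q_t-\kappa^*)\,dH^-+\int u_t\,dH^+-\int\chi\,\sigma_td_t\,dF .
\]
The right side is nonpositive by \eqref{eq:i1}, \eqref{eq:i2} and Step 1.

\medskip\noindent\emph{Necessity.} Let $c$ be convex, so that $\theta=\Theta$, and suppose the contract $\kappa^*e$ is optimal. Take a nonincreasing $\varphi\in C^1[0,\cb]$ and put $P:=\kappa^*+\varepsilon\varphi$, which is positive for small $\varepsilon>0$. Offer all the capped contracts $(P(z),z)$ with $z\in[0,\cb]$. Since $P$ is nonincreasing,
\[
V_t(P(z),z)\le\max_\beta\,[P(\beta)\beta-K_t(\beta)] .
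\]
So it is feasible to give type $t$ the contract indexed by the largest maximizer $z_t$ of the right side, together with the point mass at $z_t$.

As $\varepsilon\to0$, we have $z_t\to a_t^*$ uniformly in $t$. The first-order condition for $z_t$ then gives, again uniformly,
\[
z_t=a_t^*+\varepsilon\,\frac{\varphi(a_t^*)+a_t^*\varphi'(a_t^*)}{k_t'}+o(\varepsilon).
\]
The profit $\int[\theta(z_t)-P(z_t)z_t]\,dF$ cannot exceed $\Pi^*$. Its derivative at $\varepsilon=0$ therefore satisfies
\begin{equation}\label{eq:nec}
\int\Big[\pi_t'\,\varphi(a_t^*)+\frac{\sigma_ta_t^*}{k_t'}\,\varphi'(a_t^*)\Big]dF\le0 .
\end{equation}

If $T$ is finite, the efforts $a_t^*$ are strictly increasing. Fix $\tau$, and choose $\varphi$ equal to $1$ near $a_t^*$ for $t\le\tau$ and to $0$ near the other efforts. Then \eqref{eq:nec} reads $H(\tau)\le0$.

If $T$ is an interval, take any continuous $\psi\ge0$ and choose $\varphi$ with $\frac{d}{dt}\varphi(a_t^*)=-\psi(t)$. After an integration by parts, \eqref{eq:nec} reads $\int\psi H\,dt\le\int\psi\,\omega\,dF$. So $\omega\,dF-H\,dt$ is a nonnegative measure. Its absolutely continuous part has density $f\omega-H$, which gives \eqref{eq:H}. \hfill$\square$

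\section{Proofs in Section \ref{s:hard}}
\textbf{Proof of Theorem \ref{th:hard}:} We reduce from Subset Sum, which is NP-complete \citep{karp}. We are given positive integers $w_1,\dots,w_{n_0}$ with sum $W$ and an integer $1\le B\le W$. The question is whether some of the $w_i$ add up to $B$.

\medskip\noindent\textbf{Step 1:} the instance. Put
\[
A:=\max\{200,n_0\},\quad\rho:=A+19,\quad n:=A\rho,\quad\Delta:=20/n,\quad\gamma:=10/A,\quad M:=\cb:=2A,
\]
and set $w_i:=0$ for $n_0<i\le n$. The types are $0,1,\dots,N$, where $N:=n+1$. Let $b_0:=A-1$ and $b_i:=A+(i-1)\Delta$ for $i\ge1$, so that $b_N=\rho+1$. Let $\Delta_i:=b_{i+1}-b_i$. The costs are
\[
K_i(\alpha):=(M-b_i)\alpha+\alpha^2/2 .
\]
Define $\nu_i:=(1+\Delta/\rho)^{n-i}\in[1,2]$ for $0\le i\le n$. The prior is proportional to the weights
\[
p_0:=A\nu_0/20,\qquad p_i:=\nu_i\Delta/\rho\quad(1\le i\le n),\qquad p_N:=\rho+1,
\]
which we leave unnormalized. Let $\lambda_0:=p_0+\nu_0$, $\lambda_N:=\rho$, and $\lambda_i:=0$ otherwise. Put $\beta_i:=1+\lambda_i/p_i\in[1,3]$. The numbers $p_i,\nu_i,\lambda_0,\lambda_N$ are all at least $A^{-3}$, and $\sum_{i\le n}p_i\le A/2$.

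Choose rationals $y^*\in(0,1/A)$ and $\delta$ such that
\begin{equation}\label{eq:delta}
Ay^*+\tfrac12(y^*)^2+\Delta\delta B=\tfrac12(1+n\Delta^2),\qquad\tfrac12\Delta^3\le\delta W\le\Delta^3 .
\end{equation}
The equation defines $\delta$ as a decreasing function of $y^*$, with $\delta W>1$ at $y^*=0$ and $\delta<0$ at $y^*=1/A$. So bisection finds such a pair in polynomial time. Put $\varepsilon:=\Delta\delta/(4n)$ and $\eta:=\varepsilon^2/A^5$.

Let $Z_0:=\{b_0+y^*\}$, and $Z_i:=\{b_i,\,b_i+\delta w_i\}$ for $1\le i\le n$. The \emph{nodes} are $0$, $\cb$ and the points of these sets. Assign them the heights $h_0=h_{\cb}:=0$ and $h_z:=\gamma-\beta_j(z-b_j)^2/2-\eta>0$ for $z\in Z_j$. Define
\[
\hat g(e):=\min_{z\text{ a node}}\Big\{h_z+\frac4A|e-z|\Big\}.
\]
Round each interior corner of $\hat g$ with a short parabolic arc. This gives a differentiable, piecewise quadratic, $(4/A)$-Lipschitz function $g\ge0$ with $g(0)=g(\cb)=0$ and $|g-\hat g|\le\eta/2$. Finally, set
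\[
\theta(e):=(M+\rho)e-g(e).
\]
Then $\theta'>0$ and $\Theta(e)=(M+\rho)e$. Also $\kappa_i\MH=M+(\rho-b_i)/2$, so $J=[M-\frac12,M+10]$, and Assumptions \ref{as:peak}--\ref{as:types} hold. All data have polynomial size.

\medskip\noindent\textbf{Step 2:} an identity. Given a feasible menu, put
\[
y_i:=\alpha_i-b_i,\qquad u_i:=U_i-b_i^2/2,\qquad x_i:=\max\{0,\alpha_i+\Delta_i-r_i\}\in[0,\Delta_i]\quad(i\le n).
\]
Here $\kappa_i=M+y_i$, $V_i(\kappa_i)=\alpha_i^2/2$ and $V_{i+1}(\kappa_i,r_i)=[(\alpha_i+\Delta_i)^2-x_i^2]/2$. So Lemma \ref{lm:menu}(a) and (b) give
\[
m_i=u_i-b_iy_i-y_i^2/2\ge0,\qquad\zeta_i:=u_{i+1}-u_i-\Delta_iy_i+x_i^2/2\ge0 .
\]
The gain over the full-range contract with power $M$ is
\[
\Gamma:=\sum_ip_i\big(v_i-\pi_i(M)\big)=\sum_ip_i\Big[\rho y_i-\frac{y_i^2}2-\int g\,d\mu_i-u_i\Big].
\]
The weights satisfy $\lambda_0=p_0+\nu_0$, $\nu_{i-1}=p_i+\nu_i$ for $1\le i\le n$, and $\nu_n+\lambda_N=p_N$. They also satisfy $p_i\rho=\nu_i\Delta_i+\lambda_ib_i$ and $\nu_i/(2p_i)=\gamma/\Delta_i^2$ for $i\le n$, and $p_N\rho=\lambda_Nb_N$. Hence all terms linear in $u$ and $y$ cancel in the sum below, and
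\begin{equation}\label{eq:id}
\Gamma+\sum_{i\le n}\nu_i\zeta_i+\lambda_0m_0+\lambda_Nm_N=-\sum_ip_i\Lambda_i,\qquad
\Lambda_i:=\int g\,d\mu_i+\frac{\beta_iy_i^2}2-\gamma\frac{x_i^2}{\Delta_i^2},
\end{equation}
where the last term is omitted for $i=N$.

Under a full-range contract with power in $J$, the principal uses lotteries on $\{0,\cb\}$. Then $x_i=0$ for all $i\le n$, and \eqref{eq:id} gives $\Gamma\le0$. So $M$ is the best single power. It remains to show that some feasible menu has $\Gamma>0$ if and only if the Subset Sum instance is solvable.

Summing the $\zeta_i$ gives one more relation:
\begin{equation}\label{eq:Q}
Q:=Ay_0+\frac{y_0^2}2+\Delta\sum_{i=1}^ny_i-\frac12\sum_{i=0}^nx_i^2=u_N-m_0-\sum_{i\le n}\zeta_i .
\end{equation}

\medskip\noindent\textbf{Step 3:} a solution gives a better menu. Suppose $\sum_{i\in I}w_i=B$. Set $y_0:=y^*$, $y_i:=\delta w_i$ for $i\in I$, and $y_i:=0$ otherwise. Each type $i\le n$ is recommended the point mass at $\alpha_i=b_i+y_i$, so that $x_i=\Delta_i$. Type $N$ receives the contract $Me$ and the lottery on $\{0,\cb\}$ with mean $b_N$, so that $u_N=m_N=0$. Define the other $u_i$ by $\zeta_i=0$.

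By \eqref{eq:delta}, $Q=0$, and so $m_0=0$ by \eqref{eq:Q}. For $1\le i\le n$ we have $u_i\ge\Delta^2/2-\Delta^4$ and $b_iy_i+y_i^2/2\le2A\Delta^3\le\Delta^2/4$. So $m_i\ge0$.

Let $E_i:=U_i+K_i$. Give type $i\le n$ the capped contract $(P_i,\alpha_i)$ with $P_i:=E_i(\alpha_i)/\alpha_i$, and put $P_N:=M$. Let $z_i$ be the cap of type $i$, so that $z_i=\alpha_i$ for $i\le n$ and $z_N=\cb$, and let $z_{-1}:=0$. The caps are increasing. The equation $\zeta_i=0$ says that $E_{i+1}(z_i)=E_i(z_i)$. Since types are ordered, $E_j=\min_lE_l$ on $[z_{j-1},z_j]$.

Next, $m_i\ge0$ says that $P_i\ge k_i(\alpha_i)$, with equality for $i=N$. By convexity, $P_i\alpha\le E_i(\alpha)$ on $[0,z_i]$. Taking $\alpha=z_{i-1}$ gives $P_i\le P_{i-1}$. So for $j\le i$ and $\alpha\in[z_{j-1},z_j]$,
\[
P_i\alpha\le P_j\alpha\le E_j(\alpha)=\min_lE_l(\alpha).
\]
No type $l$ can therefore obtain more than $U_l$ from any contract, and the menu is feasible. It has $\Lambda_N=0$, and $\Lambda_i\le-\eta/2$ for $i\le n$. By \eqref{eq:id}, $\Gamma>0$.

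\medskip\noindent\textbf{Step 4:} a lower bound on $\Lambda_i$. We claim that for $i\le n$ and all $e$,
\begin{equation}\label{eq:low}
g(e)+\frac{\beta_i(e-b_i)^2}2-\gamma\ \ge\ D_i(e)-2\eta,\qquad D_i(e):=\min\Big\{\frac{\operatorname{dist}(e,Z_i)}A,\frac{\Delta^2}{50}\Big\}.
\end{equation}
It suffices to show that $h_z+\frac4A|e-z|+\frac{\beta_i}2(e-b_i)^2-\gamma\ge D_i(e)-\eta$ for each node $z$.

If $z\in Z_i$, convexity of the square bounds the left side below by $(4/A-\beta_i|z-b_i|)\,|e-z|-\eta$. This is at least $|e-z|/A-\eta$, because $|z-b_i|\le1/A$.

For any other node, let $d:=|z-b_i|$. Either $|e-z|\ge d/2$ or $|e-b_i|\ge d/2$. So the left side is at least $\min\{2d/A,\,d^2/8\}-(\gamma-h_z)$. There are three cases.
\begin{itemize}
\item If $z\in\{0,\cb\}$, then $d\ge A/2$ and the bound is at least $1-\gamma$.
\item If $z\in Z_0$, then $d\ge1/2$ and the bound is at least $1/A-3/(2A^2)-\eta$.
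\item If $z\in Z_j$ with $j\ge1$, then $d\ge\Delta/2$ and the bound is at least $\Delta^2/32-\Delta^6/2-\eta$.
\end{itemize}
Each of these exceeds $\Delta^2/50-\eta$, which proves \eqref{eq:low}.

Now take any feasible menu and let $X:=\{i\le n:x_i>0\}$. For $i\notin X$ we have $\Lambda_i\ge y_i^2/2$. For $i\in X$ put $d_i:=r_i-\alpha_i=\Delta_i-x_i$. Since $\int|e-\alpha_i|\,d\mu_i\le2d_i$, we have $\int g\,d\mu_i\ge g(\alpha_i)-8d_i/A$. Since $\Delta_i\le1$, we have $\gamma x_i^2/\Delta_i^2\le\gamma-10d_i/A$. With \eqref{eq:low}, this gives
\[
\Lambda_i\ge D_i(\alpha_i)+2d_i/A-2\eta\qquad(i\in X).
\]

\medskip\noindent\textbf{Step 5:} a better menu gives a solution. Suppose $\Gamma>0$. By \eqref{eq:id} and Step 4,
\[
\sum_{i\le n}\nu_i\zeta_i+\lambda_0m_0+\lambda_Nm_N+\sum_{i\notin X}p_i\frac{y_i^2}2+\sum_{i\in X}p_i\Big[D_i(\alpha_i)+\frac{2d_i}A\Big]<2\eta\sum_{i\in X}p_i\le A\eta .
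\]
So $X$ is not empty. Every weight on the left is at least $A^{-3}$, so every weighted quantity is below $A^4\eta=\varepsilon^2/A$, which is less than $\Delta^2/50$. In particular, each of the following is less than $\varepsilon$: the slacks $\zeta_i$, $m_0$ and $m_N$; the numbers $|y_i|$ for $i\notin X$; and the numbers $d_i$ and $\operatorname{dist}(\alpha_i,Z_i)$ for $i\in X$. Then \eqref{eq:Q} gives $|Q|\le(n+A+24)\varepsilon\le2n\varepsilon$.

Round $y_i$ to $0$ for $i\notin X$. For $i\in X$, round $\alpha_i$ to the nearest point of $Z_i$ and $x_i$ to $\Delta_i$. This changes $Q$ by at most $(A+42)\varepsilon\le n\varepsilon$. So the rounded value $\hat Q$ satisfies $|\hat Q|\le3n\varepsilon<\Delta\delta\le\Delta^4$. Let $\iota:=1$ if $0\in X$ and $\iota:=0$ otherwise. By \eqref{eq:delta}, for some $I\subseteq X\setminus\{0\}$,
\[
\hat Q=\Delta\delta\Big(\sum_{i\in I}w_i-\iota B\Big)+\frac{\Delta^2}2\big(\iota n-|X\setminus\{0\}|\big).
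\]
The first term is at most $\Delta^4$ in absolute value. The second is an integer multiple of $\Delta^2/2$, so it must vanish. Since $X$ is not empty, this forces $\iota=1$. The first term is then an integer multiple of $\Delta\delta$ that is smaller than $\Delta\delta$ in absolute value. Hence $\sum_{i\in I}w_i=B$. \hfill$\square$

\end{document}
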